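# Non-polynomial counts of totally split intersections of plane curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N_{d,e}(q)$ count the pairs of ternary forms of degrees $d,e$ over $\mathbb F_q$ whose curves meet in $de$ distinct rational points. Kaplan and Matei showed that $N_{3,3}$ is a polynomial in $q$, and predicted that this fails for all other $d,e\ge3$. We prove their prediction for every $d=e\ge4$, and for all but finitely many pairs with $|d-e|\ge3$. In these cases the count is not polynomial even on the primes that split completely in a number field.

## 1. Introduction

Let $V_a$ be the space of ternary forms of degree $a$. Let $N_{d,e}(q)$ be the number of coprime pairs $(f,g)\in V_d\times V_e$ over $\mathbb F_q$ with exactly $de$ common zeros in $\mathbb P^2(\mathbb F_q)$.

Entin [En] found the leading term of $N_{d,e}(q)$ as $q\to\infty$. Kaplan and Matei [KM] gave exact polynomial formulas for $(d,e)=(2,2),(2,3),(3,3)$, and announced polynomial formulas when one degree is $2$. They predicted that two cubics are the last such case [KM, Remark 2 and §8].

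**Conjecture (Kaplan–Matei).** If $d,e\ge3$ and $(d,e)\ne(3,3)$, then $N_{d,e}(q)$ is not a polynomial in $q$.

Their evidence was that Hecke traces occur in the dual weight enumerator of the code of plane cubics [Ka]. This does not exclude cancellation in $N_{d,e}$. To my knowledge, no case of the conjecture has been proved. Even for single quartics, the weight enumerator is known only up to the contribution of smooth curves [Zh].

Call a function of $q$ *strongly non-polynomial* if, for every number field $K$, no polynomial agrees with it at all but finitely many primes that split completely in $K$. Such a function is not a polynomial or a quasi-polynomial, even after excluding finitely many characteristics.

**Main Theorem.** *Let $3\le d\le e$. Then $N_{d,e}$ is strongly non-polynomial in each of the following cases.*

- **(A)** *$e=d\ge4$.*
- **(B)** *$d\ge400$ and $e\ge d+3$.*
- **(C)** *$d\in\{3,4\}$ and $e>d$; or $d$ is arbitrary and $e$ is sufficiently large in terms of $d$.*

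Together with [KM], this gives:

**Corollary.** *$N_{d,d}(q)$ is a polynomial in $q>2$ if and only if $d\le3$. The conjecture holds whenever $\min(d,e)\le4$, and for all but finitely many pairs with $|d-e|\notin\{1,2\}$.*

The theorem falls short of the full conjecture in two ways. It leaves open $e=d+1,d+2$ for $d\ge5$. It also leaves finitely many further pairs with $5\le d<400$, for which I give no explicit bound.

**Methods and credit.** In each case we find a Hodge number off the diagonal that survives in the Euler characteristic. This criterion is due to Katz [Kz], and was used by Payne and Willwacher [PW] to settle the analogous question for $\mathcal M_{g,n}$.

Part (A) uses the fact that logarithmic top forms on a smooth affine variety cannot cancel. This fact and the behaviour of such forms under residues appear in Brown–Dupont [BD] and in the work of Kuhrs and Lisitsyn on arcs [KL]. The new step is an affine degeneration of the moduli space in which the two curves acquire a common cubic.

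Part (B) computes a term of relative order $q^{-3d+7/2}$ that comes from Ramanujan's cusp form. Banerjee [Ba] found a related contribution of cubics in the motive of smooth plane curves. Part (C) uses holomorphic forms.

Throughout, $n=de$. Let $X=X_{d,e}$ be the scheme of tuples $(f,g,p_1,\dots,p_n)$ in which the $p_i$ are distinct transversal intersection points of $f=0$ and $g=0$. By Bézout's theorem,
$$\#X(\mathbb F_q)=n!\,N_{d,e}(q).$$

## 2. Hodge-theoretic tools

The Hodge–Deligne polynomial of a complex variety $Y$ is
$$\mathsf H(Y)=\sum_{k,a,b}(-1)^k\,h^{a,b}\big(H^k_c(Y)\big)\,u^av^b .$$
It is additive and multiplicative, and has degree at most $\dim Y$ in each variable.

A *counting function* is a $\mathbb Q[q^{-1}]$-linear combination of point counts of varieties over $\mathbb Q$. It is defined in all but finitely many characteristics. We extend $\mathsf H$ to such combinations by $q\mapsto uv$. The next lemma is a variant of Katz's theorem.

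**Lemma 2.1.** *$\mathsf H(\xi)$ depends only on the function $\xi$. If $\xi=O(q^{w/2})$, then $\mathsf H(\xi)$ has total degree at most $w$. If $\mathsf H(X_{d,e})\notin\mathbb Z[uv]$, then $N_{d,e}$ is strongly non-polynomial.*

*Proof.* By resolution of singularities, $\xi$ is the Frobenius trace of a rational combination of Galois representations $H^k(Z)(j)$, with $Z$ smooth and projective over $\mathbb Q$. These are pure. The Hodge–Tate decomposition [Fa] recovers their Hodge numbers from their weights and their semisimplifications on any open subgroup.

The bound $O(q^{w/2})$, applied to all powers of a prime, forces the Frobenius eigenvalues of weight $>w$ to cancel. By Chebotarev's theorem, the virtual representation vanishes in those weights. This gives the first two claims.

Suppose $\xi$ agrees with a polynomial at almost all primes that split completely in $K$. We may take $K$ Galois, and the polynomial has rational coefficients. By Chebotarev's theorem, the virtual representation becomes a combination of Tate representations over $K$. So $\mathsf H(\xi)$ is a polynomial in $uv$. ∎

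**Sums over cubics.** For a smooth plane cubic $E/\mathbb F_q$ with Frobenius eigenvalues $\alpha,\bar\alpha$, put $s_k(E)=\sum_{i=0}^k\alpha^i\bar\alpha^{k-i}$. Let $\sigma_k$ be the dimension of the space of cusp forms of weight $k$ for $\mathrm{SL}_2(\mathbb Z)$. Recall that $\sigma_{12}=1$ and that $\sigma_k>0$ for even $k\ge16$.

Summing over smooth plane cubics and dividing by $\#\mathrm{PGL}_3(\mathbb F_q)$ gives the automorphism-weighted sum over elliptic curves [Ka, Proposition 1]. The Eichler–Shimura–Deligne theorem [De1] then gives
$$\mathsf H\Big(\frac{\sum_E s_k(E)}{\#\mathrm{PGL}_3(\mathbb F_q)}\Big)=
\begin{cases}uv&k=0,\\ 0&k\text{ odd},\\ -1-\sigma_{k+2}(u^{k+1}+v^{k+1})&k\ge2\text{ even}.\end{cases}\tag{1}$$

**Logarithmic top forms.** For $Y$ of dimension $D$, put $\eta_j(Y)=h^{0,j}(H^D_c(Y))$.

**Lemma 2.2** (compare [BD], [KL]).

1. *If $Y$ is smooth and affine of pure dimension $D$, then $\mathsf H(Y)(0,v)=(-1)^D\sum_j\eta_j(Y)v^j$.*
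2. *If $Z\subset Y$ is closed of dimension $<D$, then $\eta_j(Y)\le\eta_j(Y\setminus Z)$. If $\dim Z=D-1$, then $\eta_j(Y\setminus Z)\le\eta_j(Y)+\eta_j(Z)$, with equality when $Y$ is smooth and affine of pure dimension.*
3. *If $Y'\to Y$ is a dominant morphism of smooth varieties of the same pure dimension, then $\eta_j(Y')\ge\eta_j(Y)$.*

*Proof.* For every variety, $\mathrm{gr}_F^0H^k_c$ vanishes when $k$ exceeds the dimension [De2]. For a smooth affine variety, $H_c^k$ vanishes when $k$ is less than the dimension. These facts give (1). With the long exact sequence of $Z\subset Y$, they give (2).

For smooth $Y$, the dual of $\mathrm{gr}_F^0H_c^D(Y)$ is $F^DH^D(Y)$, the space of logarithmic top forms. Pullback along a dominant map is injective on forms, and is a morphism of mixed Hodge structures. This gives (3). ∎

## 3. Equal degrees: proof of (A)

Work over $\mathbb C$, with $e=d\ge4$. Put
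$$k=d-3,\qquad m=d^2-k^2=3(2d-3),\qquad r=\dim V_k-2 .$$
Let $j$ be whichever of $m+r-1$ and $m+r$ is odd. Then $j\ge15$, so $\sigma_{j+1}>0$.

Let $G$ be the image of $\mathrm{GL}_3\times\mathrm{GL}_2$ in $\mathrm{GL}(V_d^2)$. It is an extension of $\mathrm{PGL}_3$ by $\mathrm{GL}_2$, so it is reductive. We use two standard facts.

- If a reductive group acts with trivial stabilizers on a smooth affine variety, the quotient is smooth and affine, and the quotient map is a principal bundle [Lu].
- A finite subset of $\mathbb P^2$ not contained in the union of a line and a point contains four points in general position.

At most $d$ of the $d^2$ points of an element of $X$ are collinear. So $G$ acts freely on $X$, and we put $M=X/G$. The bundle $X\to M$ is Zariski locally trivial: four points give a projective frame, and $\mathrm{GL}_2$-bundles are locally trivial. Hence $\mathsf H(X)=\mathsf H(G)\mathsf H(M)$, with $\mathsf H(G)\in\mathbb Z[uv]$.

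We will see that $M$ is smooth and affine. By Lemmas 2.1 and 2.2(1), it suffices to prove
$$\eta_j(M)>0.\tag{2}$$

### 3.1 Pairs with a common cubic

On the incidence scheme $\{f=g=0\}\subset V_d^2\times\mathbb P^2$, the Jacobian $df\wedge dg$ is a section of the ample bundle $\mathcal O(2d-3)$. Its non-vanishing locus is therefore affine, and it is étale over $V_d^2$. In a fibre power of a separated étale map, the tuples of distinct points form an open and closed subset.

It follows that $X$, and hence $M$, is smooth and affine. The same holds for
$$W=\{(f,g,p_1,\dots,p_{k^2}) : \text{the }p_i\text{ are distinct transversal zeros of }(f,g)\}.$$

Let $S\subset W$ be the locus where $(f,g)=(hf',hg')$ for some cubic form $h$. At a point of $S$, no $p_i$ lies on $E=\{h=0\}$. So the $p_i$ are $k^2$ transversal zeros of $(f',g')$, and hence are all of its zeros. In particular $f',g'$ are coprime and have no common zero on $E$, and $h$ is unique up to scalar.

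The Koszul complex of $(f',g')$ is therefore exact on $E$. Since $H^1(\mathcal O_E(3))=0$, it gives an exact sequence
$$0\to H^0(\mathcal O_E(3))\xrightarrow{(f',g')}H^0(\mathcal O_E(d))^2\xrightarrow{(A,B)\mapsto f'B-g'A}H^0(\mathcal O_E(2d-3))\to0 .\tag{3}$$

Consider the variety of points of $W$ together with a cubic dividing both forms. It is étale over a vector bundle on $\mathbb P(V_3)$, so it is smooth. Its map to $W$ is proper and injective, and (3) shows that it is an immersion. Thus $S$ is smooth and closed in $W$. By (3), its normal space is $H^0(\mathcal O_E(2d-3))$.

### 3.2 An affine degeneration of $M$

Let $t:\mathcal W\to\mathbb A^1$ be the deformation of $W$ to the normal cone of $S$. It is smooth and affine, and $G$ acts on it fixing $t$. The locus $t\neq0$ is $W\times\mathbb G_m$, and the locus $t=0$ is the normal bundle of $S$.

Near a point with $t=0$, we can write in analytic coordinates
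$$f=hf'+tA,\qquad g=hg'+tB .$$
Put $R=f'B-g'A$. At $t=0$, the class of $R$ modulo $h$ is the normal vector. We have
$$f'g=g'f+tR.\tag{4}$$

Over $t\ne0$, remove the sections $p_i$ from $\{f=g=0\}$. Let $\mathcal Z\subset\mathcal W\times\mathbb P^2$ be the schematic closure of what remains.

For small $t$, the only zeros of $(f,g)$ away from a neighbourhood of $E$ are the $p_i$. So the fibre of $\mathcal Z$ at $t=0$ lies on $E$. Near a point of $E$ we may assume, by symmetry, that $f'\ne0$. By (4), the ideals $(f,g)$ and $(f,R)$ then agree for $t\ne0$.

The locus $t=h=R=0$ has codimension three in $\mathcal W\times\mathbb P^2$. So $t$ is a nonzerodivisor modulo $(f,R)$, and $\mathcal Z$ is locally $\{f=R=0\}$. On $\mathcal Z$, equation (4) gives
$$df\wedge dg=(t/f')\,df\wedge dR .$$
Hence $t^{-1}df\wedge dg$ is a global section of $\mathcal O_{\mathcal Z}(2d-3)$, nonzero exactly where $\mathcal Z\to\mathcal W$ is étale.

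As in §3.1, the space $\mathcal X$ of $m$ distinct étale points $z_1,\dots,z_m$ in a fibre of $\mathcal Z$ is therefore affine and étale over $\mathcal W$. Its locus $t\ne0$ is $X\times\mathbb G_m$. On its locus $t=0$, the $z_i$ enumerate a transversal intersection $\{h=R=0\}$.

At most $2d-3$ points of such an intersection are collinear, and $hf',hg'$ are linearly independent. So $G$ acts freely on all of $\mathcal X$. Thus $\mathcal X/G$ is smooth and affine. It contains a smooth divisor $M_0=\{t=0\}$ with complement $M\times\mathbb G_m$.

Scaling the normal vector gives a free action of $\mathbb G_m$ on $M_0$. Let $M_1$ be the smooth affine quotient. A $\mathbb G_m$-bundle multiplies $\mathsf H$ by $uv-1$, so parts (1) and (2) of Lemma 2.2 give
$$\eta_j(M)=\eta_j(M\times\mathbb G_m)\ge\eta_j(M_0)=\eta_j(M_1).\tag{5}$$

### 3.3 Cusp forms on the special fibre

Let $Q$ parametrize the following data, modulo the free action of $\mathrm{PGL}_3$:

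- a plane cubic $E$, possibly singular;
- an ordered transversal intersection $z_1,\dots,z_m$ of $E$ with a curve of degree $2d-3$;
- arbitrary points $p_1,\dots,p_r\in\mathbb P^2\setminus E$.

Before taking the quotient, this space is smooth over $\mathbb P(V_3)$ with irreducible general fibre. So $Q$ is smooth and irreducible, of dimension $m+2r=\dim M_1$.

The forgetful map $M_1\to Q$ is dominant. Indeed, ordered transversal intersections of type $(k,k)$ form a variety of dimension $2r$, and a suitable choice of $r$ of the points determines the pencil. So the projection to $(\mathbb P^2)^r$ is dominant. By Lemma 2.2(3),
$$\eta_j(M_1)\ge\eta_j(Q).\tag{6}$$

Let $Q^{\rm sm}$ and $Q^{\rm nod}$ be the loci where $E$ is smooth, respectively irreducible and nodal. Fix such a nodal cubic $E_0$. Then $Q^{\rm nod}$ is a finite quotient of
$$\{z\in\mathbb G_m^m:\ z_i\text{ distinct},\ \textstyle\prod z_i=1\}\times(\mathbb P^2\setminus E_0)^r .$$
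This variety is smooth and affine, and by inclusion–exclusion its Hodge–Deligne polynomial lies in $\mathbb Z[uv]$. Lemma 2.2 gives, in turn, $\eta_j(Q^{\rm nod})=0$, then $\eta_j(Q\setminus Q^{\rm sm})=0$, and then
$$\eta_j(Q)=\eta_j(Q^{\rm sm}).\tag{7}$$

The variety $Q^{\rm sm}$ is affine. Smooth cubics form an affine variety, and the conditions that the divisor be reduced and that $p_i\notin E$ remove relatively ample divisors. Ordering the $z_i$ is a finite cover. It remains to show that $v^j$ occurs in $\mathsf H(Q^{\rm sm})(0,v)$.

Count the points of $Q^{\rm sm}$ by inclusion–exclusion over coincidences among the $z_i$. Consider a set partition with $s$ blocks, and expand each factor $\#(\mathbb P^2\setminus E)$ as $\#\mathbb P^2-\#E$. The resulting term is a $\mathbb Z[q]$-combination of counts of moduli spaces of dimension at most $s+r$. If $s\le m-2$, then $s+r<j$, so the term does not contribute to $v^j$.

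The partitions with $s\ge m-1$ have a singleton block, whose point is determined by the others. Together they give
$$\frac1{\#\mathrm{PGL}_3(\mathbb F_q)}\sum_E(q^2+\alpha+\bar\alpha)^r\Big(\#E(\mathbb F_q)^{m-1}-\tbinom m2\,\#E(\mathbb F_q)^{m-2}\Big).$$
Write the summand as $\sum_i c_i(q)s_i(E)$. Setting $\alpha=0$ and $\bar\alpha=x$ gives
$$\sum_ic_i(0)x^i=x^r\Big((1-x)^{m-1}-\tbinom m2(1-x)^{m-2}\Big).$$
So $c_{m+r-1}(0)=(-1)^{m-1}$ and $c_{m+r-2}(0)=(-1)^{m-1}\binom{m-1}2$.

By (1), the coefficient of $v^j$ is $-c_{j-1}(0)\sigma_{j+1}\neq0$. Hence $\eta_j(Q^{\rm sm})>0$. With (5), (6) and (7), this proves (2), and so (A). ∎

## 4. Unequal degrees: proof of (B)

For $e>d$, the symmetries $g\mapsto g+af$ make the group non-reductive, and §3 does not apply. We instead compute one coefficient near the top of the Hodge–Deligne polynomial.

Assume $d\ge400$ and $e\ge d+3$. Put $\gamma=\binom{d-1}2$ and $c=3d-9$. Implied constants depend only on $d$ and $e$.

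For $f\in V_d(\mathbb F_q)$ defining a reduced curve $C$, let $Y(f)$ be the number of ordered $n$-tuples of distinct smooth rational points with $\mathcal O_C(\sum p_i)\cong\mathcal O_C(e)$. For other $f$, put $Y(f)=0$. Then $\#X(\mathbb F_q)=(q-1)\,|V_{e-d}|\sum_fY(f)$. Define
$$\Theta=\frac{q^{\gamma-n}}{|V_d|}\sum_fY(f).$$

Let $\kappa(\xi)$ be the coefficient of $u^{-c}v^{-c-11}$ in $\mathsf H(\xi)$. It suffices to show $\kappa(\Theta)\ne0$. Note that $\kappa(\xi)=0$ in each of these cases:

- $\xi$ is a Laurent polynomial in $q$;
- $\mathsf H(\xi)$ has $u$-degree less than $-c$;
- $\xi=O(q^{-c-6})$, by Lemma 2.1.

**Theorem 4.1.**
$$\kappa(\Theta)=-\binom n{3e}\binom{3e-1}{10}-[\beta^{10}z^{3d}]\ \frac{(1+z(1-\beta))^n(\beta-z)}{(1-\beta)(1-\beta z)} .$$

This implies (B). Replace all signs in the second term by plus signs, and use $\binom ni\le\binom n{3d}$ for $i\le3d$. Its absolute value is then at most
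$$\binom n{3d}\,[\beta^{10}]\frac{(1+\beta)^{3d+1}}{(1-\beta)^2}\le66\binom n{3d}\binom{3d+1}{10}.$$
On the other hand, $\binom n{3e}\ge(d/3-1)^9\binom n{3d}$. So the first term is strictly larger in absolute value.

### 4.1 Reduction to point counts of one curve

Forms with a factor of degree $a$ have codimension $a(d-a)$ in $V_d$. Also, $Y(f)$ counts the points of a variety of dimension at most $n-\gamma$. So any locus of forms of codimension $>c$ may be discarded.

If $Y(f)\neq0$, then every geometric component of $C$ contains a smooth rational point, and so is defined over $\mathbb F_q$. We are left with $f=hf'$, where $f'$ is geometrically irreducible and $h$ has one of five *types*: a constant, a line, two distinct rational lines, a smooth conic, or a smooth cubic. Put $a=\deg h$.

Let $C_1,\dots,C_\rho$ be the components of $C$, of degrees $d_i$. Let $\nu_i$ be the number of rational points of $C_i$ that are smooth on $C$. A tuple counted by $Y(f)$ has $ed_i$ points on $C_i$. We detect the remaining condition using the characters $\chi$ of $J=\mathrm{Pic}^0(C)(\mathbb F_q)$, each extended to a unitary character of $\mathrm{Pic}(C)$.

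Let $J'\subset J$ consist of the classes of degree zero divisors supported on $\{f'=0\}\cap C^{\rm sm}$. Then $J'$ is the kernel of restriction to $\{h=0\}$. Indeed, a trivialization on $\{h=0\}$ extends to a rational section that is a unit at every singular point of $C$. So $J'=J$ for $a\le2$, and $J'$ has index $O(q)$ for $a=3$.

Suppose $\chi$ is nontrivial on $J'$. Weil's bound for ray class characters shows that its sum over the rational points of $\{f'=0\}\cap C^{\rm sm}$ is $O(q^{1/2})$. By inclusion–exclusion, its sum over $l$-tuples of distinct such points is $O(q^{l/2})$. There are $O(q^\gamma)$ characters, so their total contribution to $\Theta$ is
$$O\big(q^{-a(d-a)+\gamma-n/2+ae/2}\big)=O(q^{-3d+1}).$$
Here we used $e\ge d+3$. The exponent decreases with $e$, and at $e=d+3$ it equals $-3d+1-a(d-3-2a)/2$.

When $a=3$, there are $O(q)$ further nontrivial characters. Weil's bound on the cubic shows that they contribute $O(q^{-c+1-3e/2})$. Both errors are $O(q^{-c-6})$.

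For the trivial character, use $\#J=q^\gamma\det(1-q^{-1}\mathrm{Frob}\mid H^1(C_{\overline{\mathbb F}_q}))$. Its contribution to $q^{\gamma-n}Y(f)$ is
$$\frac{n!}{\prod_i(ed_i)!}\ \prod_{i=1}^\rho\ \prod_{l=0}^{ed_i-1}\Big(1+x_i-\frac lq\Big)\cdot\exp\sum_{l\ge1}\frac{a_l}{l},\tag{8}$$
where
$$x_i=\nu_i/q-1=O(q^{-1/2}),\qquad a_l=\rho+q^{-l}-q^{-l}\#C(\mathbb F_{q^l})=O(q^{-l/2}).$$

Give $x_i$ degree $1$ and $a_l$ degree $l$. For each type, let $\Phi$ be the truncation of (8) to degree at most $6d$. The truncation error is $O(q^{-3d})$. So in computing $\kappa(\Theta)$ we may replace $q^{\gamma-n}Y(f)$ by $\Phi$.

### 4.2 An interpolation calculation

Fix positive integers $b_1,\dots,b_l$ with sum $b\le3$, allowing $l=0$. Let $\mathbf h=(h_1,\dots,h_l)$ range over a dense $\mathrm{PGL}_3$-stable open subset of $\prod\mathbb P(V_{b_i})$. Let $F$ range over $V_{d-b}$.

A *basic set* is a set
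$$A=\{x\in\mathbb P^2:\ \mathrm{ord}_xh_i=m_i\text{ for all }i,\ \ \mathrm{ord}_xF\ge\mu\},$$
where $\mu\in\{0,1,2\}$ and the integers $\mu,m_1,\dots,m_l$ are not all zero. Put $[A]_i=q^{-i}\#A(\mathbb F_{q^i})$, and give it degree $i$.

A *statistic* $\Psi$ is a polynomial over $\mathbb Q[q^{-1}]$ in the $[A]_i$, of degree at most $6d$. Put $\langle\Psi\rangle=|V_d|^{-1}\sum_{\mathbf h,F}\Psi$.

**Proposition 4.2.** *We have $\kappa\langle\Psi\rangle=0$, except in the following two cases.*

*(i) Suppose $l=0$. Let $\sum_tG_t(\beta)z^t$ be obtained from $\Psi$ by substituting $[\mathrm{ord}\,F\ge1]_i=1+z^i(1-\beta^i)$, and setting $q^{-1}$ and all other variables to zero. Then*
$$\kappa\langle\Psi\rangle=-[\beta^{10}]\Big(\frac{G_{3d}}{1-\beta}+\sum_{t>3d}G_t\Big).$$

*(ii) Suppose $l=1$ and $b=3$. Let $P(\beta)$ be obtained from $\Psi$ by substituting $[\mathrm{ord}\,h_1=1]_i=1-\beta^i$ and $[\mathrm{ord}\,h_1=0,\ \mathrm{ord}\,F\ge1]_i=1$, and setting $q^{-1}$ and all other variables to zero. Then $\kappa\langle\Psi\rangle=-[\beta^{10}]P$.*

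*Proof.* **Step 1: configurations and relations.** Statistics are spanned over $\mathbb Q[q^{-1}]$ by the products
$$q^{-j}\prod_\iota\#\mathrm{Sym}^{j_\iota}(A_\iota)(\mathbb F_q),\qquad j=\sum j_\iota\le6d .$$
Call $\iota$ the colour of a point. Let $\Pi$ be the part of this product in which all $j$ geometric points are distinct. An intersection of basic sets is basic or empty. So the remaining part is $q^{-1}$ times a $\mathbb Q[q^{-1}]$-combination of similar expressions with fewer points.

We will show that $\langle\Pi\rangle$ is a Laurent polynomial in $q$ plus a term of $u$-degree at most $-c$, and compute $\kappa\langle\Pi\rangle$. The terms multiplied by $q^{-1}$ then have $\kappa=0$.

Put $d'=d-b$. For a coloured configuration, let $S$ be the subscheme defined by $\mathfrak m_x^{\mu}$ at each point $x$. Then $\deg S\le18d$. A *relation* is a functional $y$ on $H^0(\mathcal O_S(d'))$ that vanishes on $V_{d'}$. The number of forms $F$ vanishing on $S$ is $|V_{d'}|\,q^{-\deg S}$ times the number of relations. Hence
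$$\langle\Pi\rangle=\frac{|V_{d'}|}{|V_d|}\,q^{-j-\deg S}\ \#\{(\mathbf h,\text{configuration},y)\}.\tag{9}$$

**Step 2: the carrier of a relation.** Say that an effective divisor $\Gamma$ *carries* $y$ if $y$ factors through $H^0(\mathcal O_{S\cap\Gamma}(d'))$. Some curve of degree at most $6\sqrt d\le0.3\,d$ contains $S$, and so carries $y$.

If two curves of degree at most $6\sqrt d$ carry $y$, then so does their greatest common divisor. To see this, write their equations as $F_0F_1$ and $F_0F_2$, with $F_1,F_2$ coprime. The functional $y(F_0\,\cdot)$ factors through $S\cap\{F_1=F_2=0\}$ and vanishes on $V_{d'-\deg F_0}$. A complete intersection imposes independent conditions in degrees at least $\deg F_1+\deg F_2-2$. So this functional is zero.

Thus $y$ has a unique smallest carrier $\Gamma(y)$ of degree at most $6\sqrt d$. We split (9) according to $s=\deg\Gamma(y)$. The case $s=0$ is the case $y=0$.

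**Step 3: the terms with $b+s\le2$ are Laurent polynomials.** Let $U_s$ count the tuples $(\mathbf h,\Gamma,\text{configuration},y)$ in which $\Gamma$ has degree $s$ and carries $y$. Let $U_s^*$ count those with $\Gamma=\Gamma(y)$. By Step 2,
$$U_s=\sum_{t\le s}U_t^*\,\#\mathbb P(V_{s-t}).$$
So it suffices to show that $U_s$ is a polynomial for $b+s\le2$.

The curves $\mathbf h,\Gamma$ have total degree at most two. There are finitely many kinds of such arrangements, each counted by a polynomial in $q$. Each divides the plane into strata whose coloured configuration spaces are also counted by polynomials.

The number of relations carried by $\Gamma$ is $q^{h^1(\mathcal I(d'))}$, where $\mathcal I\subset\mathcal O_\Gamma$ is the ideal of $S\cap\Gamma$. We claim that it depends only on the number of points of each colour in each stratum.

If $\Gamma$ is reduced, these numbers determine the geometric isomorphism class of $\mathcal I$. Suppose $\Gamma=2L$, and that $S$ has $w_1$ simple points and $w_2$ double points on $L$. There is an exact sequence
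$$0\to\mathcal O_L(d'-1-w_2)\to\mathcal I(d')\to\mathcal O_L(d'-w_1-2w_2)\to0 .$$
Its connecting map has zero source or zero target. This proves the claim, and so Step 3.

**Step 4: a dimension bound.** Let $\Gamma=\Gamma(y)$ have degree $s\ge1$. By Serre duality, $y$ is a homomorphism $\mathcal I(d')\to\omega_\Gamma$.

This homomorphism is an isomorphism at the generic point of each reduced component $\Gamma_1$. Otherwise the equation of $\Gamma-\Gamma_1$ would kill it generically, and hence everywhere, because $\omega_\Gamma$ has no sections of finite support. Then $\Gamma-\Gamma_1$ would carry $y$.

Since $\mathcal I$ also has no sections of finite support, the homomorphism is injective. Thus $h^0(\mathcal I(d'))\le\binom{s-1}2$. So the rank $\varrho$ of $V_{d'}\to H^0(\mathcal O_{S\cap\Gamma}(d'))$ satisfies
$$\varrho\ge sd'+1-(s-1)(s-2).$$

Stratify by the positions of the points relative to $\mathbf h$ and $\Gamma$, and by $\varrho$. Choose $\mathbf h$, then $\Gamma$, then the points, then $y$. Counting dimensions in (9), a stratum contributes $u$-degree at most
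$$-b(d-b)+\dim\{\Gamma\}-\varrho+\sum_x\epsilon_x,\qquad \epsilon_x=\delta_x-1-\deg S_x+\deg(S\cap\Gamma)_x .\tag{10}$$
Here $\delta_x$ is the dimension of the stratum of the plane in which $x$ moves. The same bound holds for $s=0$, with $\varrho=0$.

Every $\epsilon_x$ is at most $0$. If $\delta_x\le1$, this is clear. If $\delta_x=2$, then $x$ lies on none of the curves, so $\mu\ge1$.

For $s\ge1$, since $\dim\{\Gamma\}\le s(s+3)/2$, the bound (10) is at most
$$-b(d-b)-\Big(sd'-\tfrac32s(s-1)-1\Big).$$
The bracket increases with $s$ in our range. For $(b,s)=(1,2)$ and $(2,1)$ the bound is $-3d+7<-c$. It is smaller still for $(0,4)$ and $(3,1)$. So among the cases with $b+s\ge3$, only $(0,3)$ and $(3,0)$ remain.

**Step 5: the cubic terms.** Let $\psi(E)$ be a polynomial in $q^{-1}$ and the quantities
$$q^{-i}\#E(\mathbb F_{q^i})=(1-\alpha^{-i})(1-\bar\alpha^{-i}).$$
Let $\bar\psi(\beta)$ be obtained by setting $q^{-1}=0$ and $q^{-i}\#E(\mathbb F_{q^i})=1-\beta^i$. Expand $\psi$ in the basis $q^{-k}s_k(E)$ over $\mathbb Q[q^{-1}]$. Then (1) gives
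$$\kappa\Big(q^{-3d}\sum_E\psi(E)\Big)=-[\beta^{10}]\,\bar\psi ,\tag{11}$$
where $E$ runs over smooth plane cubics. In $u$-degree $-c$, the strata below may be replaced by birational varieties.

*The case $(b,s)=(3,0)$.* The bound (10) equals $-c$. It is attained only if $\mathbf h$ is a single cubic $E$, which we may take to be smooth, and every $\epsilon_x=0$. So each point either lies on $E$ and has $\mu=0$, or lies off $E$ and has $\mu=1$. Birationally, the stratum is a family of products of symmetric powers of $E$ and of $\mathbb P^2$. Now (11) gives (ii).

*The case $(b,s)=(0,3)$.* Here $\varrho\in\{3d-1,3d\}$. Cubics that are neither smooth nor irreducible nodal form a family of dimension $7$. They contribute $u$-degree at most $8-3d<-c$.

For the remaining cubics, $\epsilon_x\le-1$ whenever $\mu=2$. If $\varrho=3d-1$, then $\mathcal I(d)$ has a nonzero section. Since it embeds in $\omega_\Gamma\cong\mathcal O_\Gamma$, it is trivial. This is a nontrivial condition on the points in the smooth locus of $\Gamma$, and lowers the bound (10) by one.

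So the $u$-degree is at most $-c$. Equality requires that $\Gamma=E$ be smooth and that every $\mu$ equal $1$. Suppose $t_\iota$ points of colour $\iota$ lie on $E$, and put $t=\sum t_\iota$. The other points are free in $\mathbb P^2$. There are three possibilities.

- If $t<3d$, there is no nonzero relation.
- If $t>3d$, the relations carried by $E$ form a vector space of dimension $t-3d$.
- If $t=3d$, there is a line of relations exactly when the divisor of these points lies in $|\mathcal O_E(d)|$. The number of such points of $\prod\mathrm{Sym}^{t_\iota}E$ is $\prod\#\mathrm{Sym}^{t_\iota}E/\#E$.

In $u$-degree $-c$, the contribution is therefore $q^{-3d}\sum_E\psi(E)$, where
$$\psi=\prod_\iota q^{-t_\iota}\#\mathrm{Sym}^{t_\iota}E\quad(t>3d),\qquad \psi=\frac q{\#E}\prod_\iota q^{-t_\iota}\#\mathrm{Sym}^{t_\iota}E\quad(t=3d).$$
The substitution in (i) sends $q^{-j_\iota}\#\mathrm{Sym}^{j_\iota}\{F=0\}$ to $\sum_{t\le j_\iota}z^t\,\overline{q^{-t}\#\mathrm{Sym}^tE}$. So (11) gives (i). ∎

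### 4.3 Proof of Theorem 4.1

It remains to remove the condition that $f'$ be geometrically irreducible. If $hf'$ has a geometric component of degree at least $d-3$, Möbius inversion gives
$$\mathbf 1[f'\text{ geometrically irreducible}]=\sum_{l\ge0}(-1)^l\,\#\Big\{(h_1',\dots,h_l'):\ h_1'\cdots h_l'\mid f',\ \sum\deg h_i'\le3-a\Big\}.$$
Here the $h_i'$ are nonconstant forms over $\mathbb F_q$, taken up to scalar.

The other nonzero forms have codimension at least $4(d-4)>c$, and their basic sets have dimension at most one. The form $f=0$ contributes $u$-degree at most $6d+9-\dim V_d<-c$. So we may use the formula for all $f'$.

For arbitrary $f'$, interpret $\nu_i$ as the number of rational points where the $i$-th factor vanishes and $\mathrm{ord}\,f=1$. After writing $f'=h_1'\cdots h_l'F$, the polynomial $\Phi$ is then a statistic. By Proposition 4.2, only three terms contribute.

**Constant $h$, no sieve factor.** The substitution in (i) sends $x_1$ to $z(1-\beta)$ and $a_i$ to $-z^i(1-\beta^i)$. So $\sum_tG_tz^t$ is the truncation to $z$-degree $6d$ of
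$$G(z)=(1+z(1-\beta))^n\,\frac{1-z}{1-\beta z}.$$
The contribution is $-[\beta^{10}]\big(G_{3d}/(1-\beta)+\sum_{t>3d}G_t\big)$.

**Constant $h$, one cubic sieve factor.** The substitution in (ii) is the previous one with $z=1$. Including the sieve sign, the contribution is $+[\beta^{10}]\sum_tG_t$.

These two terms add up to
$$-[\beta^{10}z^{3d}]\ G(z)\Big(\frac1{1-\beta}-\frac1{1-z}\Big),$$
which is the second term of Theorem 4.1.

**Cubic $h$.** The substitution in (ii) sends $x_i$ to $-\beta$ for the cubic and to $0$ for the other component. It sends $a_i$ to $\beta^i$. So $\Phi$ becomes $\binom n{3e}(1-\beta)^{3e-1}$ modulo $\beta^{6d+1}$. The contribution is $-\binom n{3e}\binom{3e-1}{10}$.

This proves Theorem 4.1, and so (B). ∎

## 5. Holomorphic forms: proof of (C)

Let $\overline X$ be a smooth compactification of $X$, and put $D=\dim X$. The boundary has smaller dimension, so the coefficient of $u^Dv^{D-p}$ in $\mathsf H(X)$ is $(-1)^ph^{p,0}(\overline X)$. It therefore suffices to find a nonzero holomorphic form of positive degree on $\overline X$. Such forms pull back injectively along dominant rational maps.

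Let $C$ be a smooth plane curve of degree $d$ and genus $\gamma$. The linear system $|\mathcal O_C(e)|$ has dimension $n-\gamma$. A general member is reduced and is determined by a suitable $n-\gamma$ of its points. So for every $m\le n-\gamma$, the variety $X$ dominates the space of smooth plane curves of degree $d$ with $m$ marked points.

**The case $d=3$, $e\ge4$.** Here $n-\gamma\ge11$, so $X$ dominates $\overline{\mathcal M}_{1,11}$. This space carries the holomorphic $11$-form attached to the cusp form of weight $12$.

**The case $d\ge4$, $e$ large.** Let $B$ be a smooth dense open subset of the moduli space of plane curves of degree $d$, carrying a universal curve $\mathcal C\to B$. Let $\mathbb E$ be its Hodge bundle, and put $\lambda=\det\mathbb E$.

Choose a smooth normal crossings compactification $\overline B$ that maps to the Satake compactification of $\mathcal A_\gamma$. By Torelli's theorem and the uniqueness of the plane model, this map is generically finite onto its image. So a power of $\lambda$ extends to a big line bundle on $\overline B$. Hence $K_{\overline B}+a\lambda$ has a nonzero section for some sufficiently divisible $a=a(d)$.

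The inclusion $\lambda^{\otimes a}\subset\mathbb E^{\otimes a\gamma}$ turns this section into a top form on the fibre power $\mathcal C^{a\gamma}$. The Hodge metric grows at most like a power of a logarithm at the boundary [Mu]. So the form is square-integrable, and therefore extends to every smooth compactification. This settles all $e\ge d$ with $de\ge(a+1)\gamma$.

**The case $d=4$, $e\ge5$.** Here $n-\gamma\ge15$, and $H^{21,0}(\overline{\mathcal M}_{3,15})\ne0$, as noted in [CLPW, Remark 1.4]. This also follows from the preceding construction with $a=5$. On the stack $\overline{\mathcal M}_3$,
$$K+5\lambda=18\lambda-2\delta_0-2\delta_1=2\,(9\lambda-\delta_0-3\delta_1)+4\delta_1 .$$
This class is effective, because $9\lambda-\delta_0-3\delta_1$ is the class of the hyperelliptic divisor [HM].

This proves (C), and completes the proof of the Main Theorem. ∎
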